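\documentclass[a4paper]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[mathcal]{euscript}
\usepackage[all]{xy}
\usepackage{hyperref}

\newcommand{\Hom}{\operatorname{Hom}\nolimits}
\newcommand{\End}{\operatorname{End}\nolimits}
\newcommand{\Spec}{\operatorname{Spec}\nolimits}
\newcommand{\rad}{\operatorname{rad}\nolimits}
\renewcommand{\mod}{\operatorname{mod}\nolimits}
\newcommand{\perf}{{\operatorname{perf}\nolimits}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\bfD}{{\mathbf D}}
\newcommand{\bfx}{{\mathbf x}}
\newcommand{\bfy}{{\mathbf y}}
\newcommand{\frake}{\mathfrak{e}}
\newcommand{\frakl}{\mathfrak{l}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\kos}{/\!\!/}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
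\theoremstyle{definition}
\newtheorem{defin}[lem]{Definition}
\newtheorem{example}[lem]{Example}
\newtheorem{assumption}[lem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[lem]{Remark}

\begin{document}

\title{Support varieties -- a direct proof of connectedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the connectedness theorem of Buan, Krause,
  Snashall and Solberg for support varieties in a triangulated
  category. The idempotent that splits an object is read off from a
  single triangle, by means of one lifting property of Koszul
  objects. The proof uses no induction on varieties, no localisation
  functors and no function objects.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The aim of this paper is to simplify the proof of the connectedness
theorem in the axiomatic theory of support varieties of Buan, Krause,
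Snashall and Solberg \cite{BKSS}. That theory assigns a variety $V(a)$
to each object $a$ of a small triangulated category $\A$, and three of
its statements are designated there as main results. Every closed
subset of $V(a)$ is the variety of an object \cite[Theorem~3.8]{BKSS}.
Every morphism $a\to\Sigma^i(b)$ factors through an object with
variety inside $V(a)\cap V(b)$ \cite[Proposition~6.5]{BKSS}. Finally,
if $V(a)=V_1\cup V_2$ with $V_1\cap V_2$ trivial, then modulo perfect
objects $a$ is a direct sum of two objects with varieties $V_1$ and
$V_2$ \cite[Proposition~6.6]{BKSS}. The last statement rests on the
other two and has by far the longest proof, so we regard it as the
main theorem. We prove all three, using no result from \cite{BKSS}.
Our proof of the first is the usual one (see \cite{AI}) in condensed
form. The gain lies in the other two, and chiefly in the third.

The connectedness theorem goes back to Carlson \cite{Ca}, who proved
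it for modules over group algebras. His method is an induction on the
dimensions of $V_1$ and $V_2$. It has been adapted to many settings
\cite{Be,BPW,EHSST}, and it is the method of \cite{BKSS}, where it is
combined with a function object for a tensor action on $\A$. A second
method uses Bousfield localisation \cite{BIK1,NVY}. It requires a
compactly generated category containing $\A$, which the axioms do not
provide.

The shortest route that we can assemble from the literature is a third
one, which decomposes subcategories rather than objects. One shows
that the objects supported on $V_1$ and those supported on $V_2$
become orthogonal in the quotient, that their direct sums form a thick
subcategory, and that they generate everything supported on
$V_1\cup V_2$. For tensor triangulated categories see Balmer
\cite{Ba}. For central ring actions the ingredients are supplied by
Benson, Iyengar and Krause \cite{BIK2} and by Krause \cite{K1,K2}, by
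way of localisation and Mayer--Vietoris sequences in the category of
cohomological functors on $\A$. That route also dispenses with
function objects, so it is the proof, and not the added generality,
that we put forward as new.

Our proof works with the given object only. It rests on the following
observation: if $xy_1,\ldots,xy_n$ annihilate $a$, then $x^n$ times
any morphism starting in $a$ lifts to the Koszul object on
$y_1,\ldots,y_n$. For $x=1$ this is the familiar stepwise
factorization through Koszul objects (compare the proof of
\cite[Proposition~3.10]{BIK2}). Allowing the factor $x$ leaves the
argument unchanged, and it replaces both the induction on dimensions
and the generation statement. The splitting idempotent then comes from
one triangle.

The paper is arranged as follows. In \S\ref{section:1} we fix the
setting. Koszul objects and the first two results are treated in
\S\ref{section:2}, and the main theorem is proved in
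\S\ref{section:3}. The classical case is recovered in
\S\ref{section:4}.

\section{Actions and support varieties}\label{section:1}

In this section we set up notation and state the facts about Verdier
quotients that we use. Elements, ideals and localisations of graded
rings are always homogeneous.

A \emph{central action} of a graded-commutative ring
$H=\amalg_{p\geqslant 0}H^p$ on a triangulated category $(\A,\Sigma)$
assigns to each $h$ in $H^p$ morphisms $h_a\colon a\to\Sigma^p(a)$,
natural in $a$, such that $h_{\Sigma(a)}=(-1)^p\Sigma(h_a)$ and
$h\mapsto h_a$ is a ring homomorphism $H\to\End^*_\A(a)$. Here
\[\Hom^*_\A(a,b)=\amalg_{q\in\mathbb Z}\Hom_\A(a,\Sigma^q(b))
\qquad\text{and}\qquad \End^*_\A(a)=\Hom^*_\A(a,a).\]
Then $\Hom^*_\A(a,-)$ is a functor to graded $H$-modules, where for
$f\colon a\to\Sigma^q(b)$
\begin{equation}\label{eq:central}
h\cdot f=\Sigma^q(h_b)f=(-1)^{pq}\,\Sigma^p(f)h_a.
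\end{equation}
The following is in force throughout the paper.

\begin{assumption}\label{ass:standing}
The ring $H$ is Noetherian and acts centrally on a small triangulated
category $\A$, and all the $H$-modules $\Hom^*_\A(a,b)$ are finitely
generated.
\end{assumption}

We check that this covers the setting of \cite[Assumption~3.1]{BKSS}.

\begin{example}
In \cite{BKSS} the finiteness conditions are the same, and $H$ maps to
$\End^*_\C(\frake)$ for a triangulated tensor category $\C$, with
identity $\frake$ and suspension $T$, which acts on $\A$. The action
includes an additive bifunctor $*$ and natural isomorphisms
\[\frakl'\colon\frake*a\to a,\qquad
\lambda'\colon x*\Sigma(a)\to\Sigma(x*a),\qquad
\rho'\colon T(x)*a\to\Sigma(x*a)\]
with $\frakl'_{\Sigma(a)}=\Sigma(\frakl'_a)\lambda'$ and
$\Sigma(\lambda')\rho'=-\Sigma(\rho')\lambda'$. Let $\rho'_p$ be the
$p$-fold iterate of $\rho'$. An element $h\colon\frake\to T^p(\frake)$
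acts through the morphism
\[h_a=\Sigma^p(\frakl'_a)\,\rho'_p\,(h*1_a)\,(\frakl'_a)^{-1}.\]
This is natural in $a$, additive in $h$, and the identity for $h=1$.
It is multiplicative in $h$ because $\rho'_q$ is natural and
$\rho'_{p+q}=\Sigma^q(\rho'_p)\rho'_q$. The sign rule for
$h_{\Sigma(a)}$ follows from the formula for $\frakl'_{\Sigma(a)}$,
the naturality of $\lambda'$, and the iterated relation
$\Sigma^p(\lambda')\rho'_p=(-1)^p\Sigma(\rho'_p)\lambda'$. So $H$ acts
centrally, and $\C$ plays no further role.
\end{example}

We say that $h$ \emph{annihilates} $a$ if $h_a=0$, and we write $A(a)$
for the kernel of $H\to\End^*_\A(a)$. By \eqref{eq:central} the ideal
$A(a)$ annihilates $\Hom^*_\A(a,b)$ and $\Hom^*_\A(b,a)$ for every
$b$. For an ideal or a sequence $I$ in $H$, let $V(I)$ be the set of
primes in $\Spec H$ containing $I$. These are the \emph{closed} sets.

\begin{defin}
The \emph{support variety} of an object $a$ is
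\[V(a)=\{\frakp\in\Spec H\mid\End^*_\A(a)_\frakp\neq 0\}.\]
For a closed set $W$, let $\A_W$ be the full subcategory of objects
$a$ with $V(a)\subseteq W$. Put $Z=V(H^{\geqslant 1})$, which is the
set $V(H^+)$ of \cite{BKSS}. The objects of $\A^\perf=\A_Z$ are called
\emph{perfect}.
\end{defin}

If $\End^*_\A(b)_\frakp=0$, then some element outside $\frakp$ kills
$1_b$. Therefore
\begin{equation}\label{eq:support}
\frakp\notin V(b)\iff A(b)\not\subseteq\frakp\iff
\Hom^*_\A(a,b)_\frakp=0\text{ for all $a$ in $\A$}.
\end{equation}
In particular $V(b)=V(A(b))$ is closed, $V(\Sigma(b))=V(b)$, and each
$\A_W$ is a thick subcategory.

For a thick subcategory $\X$ of $\A$, the Verdier quotient $\A/\X$ has
the same objects as $\A$, and $\A\to\A/\X$ is the universal exact
functor vanishing on $\X$. A morphism of $\A$ becomes zero in $\A/\X$
if and only if it factors through an object of $\X$ (see
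\cite[Theorem~2.1.8 and Lemma~2.1.26]{N}). Each morphism of $\A/\X$ is
a fraction $fs^{-1}$ with $f$ and $s$ in $\A$. Hence the $h_a$ remain
natural, and $H$ acts centrally on $\A/\X$.

\section{Koszul objects}\label{section:2}

In this section we compute the variety of a Koszul object and prove
the lifting property. Both come from the same exact sequence.

For $h$ in $H^p$ and $b$ in $\A$, choose a triangle
\[K(h;b)\longrightarrow b\xrightarrow{\ h_b\ }\Sigma^p(b)
\longrightarrow\Sigma(K(h;b)).\]
Thus $\Sigma(K(h;b))$ is the Koszul object $b\kos h$ of
\cite[\S6]{HPS}. For a sequence $\bfy=(y_1,\ldots,y_n)$ put $b_0=b$
and $b_j=K(y_j;b_{j-1})$. The object $K(\bfy;b)=b_n$ comes with the
composite morphism $K(\bfy;b)\to b$. For any object $a$ the triangle
above gives, with $M=\Hom^*_\A(a,b)$ and up to signs and shifts of
degree, an exact sequence of $H$-modules
\begin{equation}\label{eq:les}
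M\xrightarrow{\ h\ }M\longrightarrow\Hom^*_\A(a,K(h;b))
\longrightarrow M\xrightarrow{\ h\ }M.
\end{equation}
The triangle stays exact in each Verdier quotient of $\A$, so the same
sequence is available there.

We begin with \cite[Theorem~3.8]{BKSS}. Part (b) of that theorem is
the case where $b$ is a generator of $\A$.

\begin{thm}\label{thm:realization}
We have $V(K(\bfy;b))=V(\bfy)\cap V(b)$. Hence every closed subset of
$V(b)$ is the variety of an object in $\A$.
\end{thm}
\begin{proof}
For the formula it suffices to treat one element $h$. By
\eqref{eq:support} and \eqref{eq:les}, a prime $\frakp$ lies outside
$V(K(h;b))$ if and only if $h$ acts bijectively on
$\Hom^*_\A(a,b)_\frakp$ for all $a$. For $h\notin\frakp$ this always
holds. For $h\in\frakp$ it holds, by Nakayama's Lemma, if and only if
all these modules vanish, that is, $\frakp\notin V(b)$. As $H$ is
Noetherian, every closed set has the form $V(\bfy)$.
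\end{proof}

The next lemma is our main tool.

\begin{lem}\label{lem:lifting}
Let $\D$ be $\A$ or a Verdier quotient of $\A$. Suppose that
$xy_1,\ldots,xy_n$ annihilate $a$ in $\D$. Then for every object $b$
the image of
\[\Hom^*_\D(a,K(\bfy;b))\longrightarrow\Hom^*_\D(a,b)\]
contains $x^n\Hom^*_\D(a,b)$.
\end{lem}
\begin{proof}
The map is the composite of the $H$-linear maps
$M_n\to\cdots\to M_0$, where $M_j=\Hom^*_\D(a,b_j)$. By
\eqref{eq:les} the image of $M_j\to M_{j-1}$ is the kernel of $y_j$ on
$M_{j-1}$, and this kernel contains $xM_{j-1}$.
\end{proof}

The case $x=1$ gives \cite[Proposition~6.5]{BKSS}, without the
hypotheses on exactness and function objects made there.

\begin{prop}\label{prop:factoring}
Every morphism $a\to\Sigma^i(b)$ in $\A$ factors through an object
with variety $V(a)\cap V(b)$.
\end{prop}
\begin{proof}
Let $\bfy$ generate $A(a)$. By Lemma~\ref{lem:lifting} with $x=1$ the
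morphism factors through $\Sigma^i(K(\bfy;b))$. Now apply
Theorem~\ref{thm:realization}.
\end{proof}

\section{Connectedness}\label{section:3}

This section contains the proof of the main theorem. We first
construct the idempotents, and then split them and identify the
varieties of the summands.

\begin{prop}\label{prop:idempotent}
Let $V(a)=V_1\cup V_2$ for closed sets $V_1$ and $V_2$ with
$V_1\cap V_2\subseteq Z$. Then $1_a=e_1+e_2$ in $\A/\A^\perf$, where
$e_i$ is an idempotent factoring through an object $k_i$ of
$\A_{V_i}$.
\end{prop}
\begin{proof}
Write $V_1=V(x_1,\ldots,x_m)$ and $V_2=V(y_1,\ldots,y_n)$ with
$m,n\geqslant 1$. Each $x_iy_j$ lies in every prime containing $A(a)$.
After replacing the $x_i$ and the $y_j$ by powers, we may therefore
assume that all $x_iy_j$ annihilate $a$. Put
$k_1=K(x_1^n,\ldots,x_m^n;a)$, which lies in $\A_{V_1}$ by
Theorem~\ref{thm:realization}. Complete its morphism to $a$ to a
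triangle
\[k_1\xrightarrow{\ u\ }a\xrightarrow{\ g\ }c
\xrightarrow{\ \delta\ }\Sigma(k_1).\]

By Lemma~\ref{lem:lifting} each $x_i^n\cdot 1_a$ factors through a
shift of $K(\bfy;a)$, which lies in $\A_{V_2}$. So
$x_1^n,\ldots,x_m^n$ annihilate $a$ in $\A/\A_{V_2}$. Applied in this
quotient with $x=1$, the same lemma shows that $1_a$ lifts along $u$,
and hence that $g=0$ in $\A/\A_{V_2}$. Thus $g$ factors in $\A$
through an object $k_2$ of $\A_{V_2}$:
\[\xymatrix@R=14pt@C=20pt{
k_1\ar[rr]^u && a\ar[rr]^g\ar[dr]_t && c\ar[rr]^-\delta && \Sigma(k_1)\\
&&& k_2\ar[ur]_w &&& }\]

Now pass to $\A/\A^\perf$. Since $V_1\cap V_2\subseteq Z$,
Proposition~\ref{prop:factoring} gives $tu=0$ and $\delta w=0$ there.
From $\delta w=0$ we get $w=gv$ for some $v\colon k_2\to a$. Then
$g(1_a-vt)=g-wt=0$, so $1_a-vt=ur$ for some $r\colon a\to k_1$. Put
$e_1=ur$ and $e_2=vt$. Then $e_1+e_2=1_a$ and $e_2e_1=v(tu)r=0$, so
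$e_1$ and $e_2$ are idempotent.
\end{proof}

\begin{thm}\label{thm:main}
Suppose that idempotents split in $\A/\A^\perf$. Let
$V(a)=V_1\cup V_2$ for closed sets $V_1$ and $V_2$ with
$V_1\cap V_2\subseteq Z$.
\begin{enumerate}[\rm(a)]
\item There is an isomorphism $a\simeq a_1\amalg a_2$ in
  $\A/\A^\perf$ with $V(a_i)\setminus Z=V_i\setminus Z$ for $i=1,2$.
\item If $H^0$ is local artinian, then one can arrange that
  $V(a_i)=V_i$ for $i=1,2$.
\end{enumerate}
\end{thm}
\begin{proof}
(a) Splitting the idempotents of Proposition~\ref{prop:idempotent}
gives $a\simeq a_1\amalg a_2$ in $\A/\A^\perf$, with $a_i$ a retract
of $k_i$ in this category.

If $b$ is a retract of $b'$ in $\A/\A^\perf$, then $V(b)$ lies in
$W=V(b')\cup Z$. Indeed, $b$ vanishes in the further quotient
$\A/\A_W$, and $\A_W$ is thick. Hence
\[V(a_i)\subseteq V_i\cup Z\qquad\text{and}\qquad
V_1\cup V_2\subseteq V(a_1)\cup V(a_2)\cup Z.\]
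As $V_1\setminus Z$ and $V_2\setminus Z$ are disjoint, this proves
(a).

(b) Here $Z$ consists of the unique maximal homogeneous ideal of $H$,
so it lies in every non-empty closed set. If $V_i\not\subseteq Z$,
then $V_i$ and $V(a_i)$ are non-empty and agree outside $Z$, so they
are equal. If $V_i\subseteq Z$, then $a_i$ is perfect, and we replace
it by an object with variety $V_i$, using
Theorem~\ref{thm:realization}. Both objects are zero in
$\A/\A^\perf$.
\end{proof}

\begin{remark}
(1) Part (b) contains \cite[Proposition~6.6]{BKSS}. The remaining
hypotheses of that result are not needed. They are the exactness of
$-*a$, the existence of a left function object with its two
compatibility conditions, the Krull--Schmidt property of $\A$, and
that $a$ is not perfect.

(2) The proof locates the summand: $a_1$ is a retract in
$\A/\A^\perf$ of the explicit object $K(x_1^n,\ldots,x_m^n;a)$.

(3) The use of a factorization property to split triangles modulo the
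intersection of two subcategories is known (see \cite{JK} and
\cite[\S3]{K1}). In Proposition~\ref{prop:idempotent} it is needed
only for the two morphisms $tu$ and $\delta w$. Both belong to $\A$,
so no group of morphisms in a quotient has to be computed.
\end{remark}

\section{Selfinjective algebras}\label{section:4}

We close by deducing the classical form of the theorem, due to Carlson
\cite{Ca} for group algebras and extended to selfinjective algebras in
\cite{EHSST}.

Let $\Lambda$ be a finite dimensional selfinjective algebra over a
field $k$, and let $H$ act on $\A=\bfD^b(\mod\Lambda)$ as in
Assumption~\ref{ass:standing}. An example is $\Lambda=kG$ and
$H=H^*(G,k)$ for a finite group $G$.

The perfect objects of $\A$ are the perfect complexes. Indeed, for a
perfect complex $X$ the ring $\End^*_\A(X)$ lives in finitely many
degrees, so $V(X)\subseteq Z$. Conversely, if $V(X)\subseteq Z$, then
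a power of $H^{\geqslant 1}$ annihilates the finitely generated module
$\Hom^*_\A(X,\Lambda/\rad\Lambda)$. This module then lives in finitely
many degrees, so the minimal projective resolution of $X$ is bounded.

\begin{cor}
If $M$ is an indecomposable non-projective module in $\mod\Lambda$,
then $V(M)\setminus Z$ is connected.
\end{cor}
\begin{proof}
By \cite[Theorem~2.1]{R} the stable category of $\mod\Lambda$ is
canonically equivalent to $\A/\A^\perf$. Idempotents split in the
stable category, and $M$ is indecomposable there. Suppose that
$V(M)\setminus Z$ is the disjoint union of non-empty relatively closed
sets $U_1$ and $U_2$. Applying Theorem~\ref{thm:main}~(a) to
$V_i=U_i\cup(V(M)\cap Z)$ splits $M$ in the stable category into two
non-zero summands, a contradiction.
\end{proof}

\end{document}
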